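# A short proof of the asymptotic capacity of X-secure T-private linear computation with graph-based storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Jia proved that the asymptotic capacity of $X$-secure $T$-private linear computation with graph-based replicated storage is the reciprocal of the value of a covering linear program. We give a short, self-contained proof of both directions. The scheme uses additive secret sharing and one Vandermonde matrix, and the converse consists of two entropy estimates. The proof works over every finite field and for arbitrary collusion patterns, and it gives an explicit error term for finitely many messages.

## 1. Introduction

### Previous results

Jia, Sun and Jafar [1] found the asymptotic capacity of $X$-secure $T$-private information retrieval when every server may store every message. For graph-based storage, Jia and Jafar [2] proved a linear programming upper bound and matched it in special cases. Jia and Jia [3, Theorem 1] showed that this bound is always tight, even for linear computation. A later scheme [4] addresses the trade-off between storage and download.

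The proof in [3] is the only proof of the full theorem that we know. It has three parts.

1. An auxiliary problem with unequal thresholds is solved using cross-subspace alignment, a dual Reed–Solomon identity, and a Vandermonde factorization of Cauchy matrices.
2. An algorithm builds an instance of that problem on virtual servers. These servers are merged, and two further lemmas establish security and the rate.
3. The converse is imported from [2].

### What is new

Our proof needs none of these parts. We split each message and each coefficient vector into additive pieces. Each product of two pieces is then known in full to some set of servers. The main observation is that **these sets are exactly the sets that index the constraints of the linear program**. Each constraint says that such a set sends enough symbols to deliver its product unaided. If all products are encoded for the same linear decoder, the encodings can be added at no extra download cost.

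We also prove the converse directly. The only outside facts used are that a solvable rational linear program has a rational optimum, that a square Vandermonde matrix with distinct nodes is invertible, and the basic properties of finite fields and entropy.

The conclusion is somewhat stronger than that of [3]. It holds over every fixed finite field, it has an explicit error term, and it extends to arbitrary security and collusion patterns (Section 5.1).

### Credit for the ingredients

The sharing is the replicated scheme of Ito, Saito and Nishizeki [5]. Multiplying such shares piece by piece is standard [6], and their local conversion to other sharings is due to Cramer, Damgård and Ishai [7]. Fosli, Ishai, Kolobov and Wootters [8] combined these ideas with MDS codes to obtain optimal-rate linear homomorphic secret sharing. Blackwell and Wootters [9] build such schemes from a decoding matrix whose columns are labelled by servers. In those optimal-rate schemes, every server holds a share of every input and all answers have equal length.

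Our contribution is to show that this method, with column counts taken from the linear program, proves the graph-based theorem outright. The asymptotic upper bound is due to [2], and our proof of it uses the usual device of giving the user side information.

## 2. Model and theorem

We use the model of [3]. Fix a finite field $\mathbb F_q$, a number $N$ of servers, thresholds $0\le X<N$ and $1\le T<N$, and nonempty sets $R_1,\dots,R_M\subseteq[N]$.

**Throughout, $\mathcal X$ ranges over the $X$-element subsets of $[N]$, and $\mathcal T$ over the $T$-element subsets.**

The messages $W_i\in\mathbb F_q^L$ are independent and uniform. They form $M$ groups, and group $m$ has $K_m$ messages. Write $R(i)=R_m$ when message $i$ is in group $m$. The user holds independent uniform vectors $\Lambda_i\in\mathbb F_q^L$ and wants

$$
Y=\sum_i \Lambda_i\odot W_i ,
$$

where $\odot$ is the coordinatewise product. A letter without a subscript denotes the whole tuple, and a set as a subscript denotes a subtuple. A *scheme* must satisfy four conditions.

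- **Storage.** Each $W_i$ is encoded into shares, one for each server in $R(i)$, which together determine $W_i$. The share tuples of different messages are mutually independent. The shares held by server $n$ form $S_n$.
- **Queries.** The vectors $\Lambda_i$ are shared under the same rules, and the shares sent to server $n$ form $Q_n$. The pair $(\Lambda,Q)$ is independent of $S$.
- **Security and privacy.** Each $S_{\mathcal X}$ is independent of $W$, and each $Q_{\mathcal T}$ is independent of $\Lambda$.
- **Answers.** Server $n$ returns a function $A_n$ of $(S_n,Q_n)$, and $Y$ is a function of $(A,Q,\Lambda)$.

As in [3], the sizes of the shares and queries are unrestricted.

Let $D$ be the expected total number of $q$-ary symbols downloaded, and measure entropy in $q$-ary units. As usual, answers are prefix-free given the query, or download is measured by entropy as in [2]. Under either convention,

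$$
\sum_n H(A_n\mid Q_n)\le D. \tag{1}
$$

The capacity $C$ is the supremum of $L/D$ over all $L$ and all schemes, and is $0$ if no scheme exists. The asymptotic capacity $C_\infty$ is its limit as all $K_m\to\infty$.

Write $x(E)=\sum_{n\in E}x_n$, and define

$$
\mathcal E=\{R_m\setminus(\mathcal X\cup\mathcal T)\ :\ \text{all } m,\mathcal X,\mathcal T\},
$$

$$
\Delta=\min\Big\{\sum_n x_n\ :\ x\in\mathbb R_{\ge0}^N,\ \ x(E)\ge1\text{ for all }E\in\mathcal E\Big\}. \tag{2}
$$

If $\emptyset\in\mathcal E$, the program is infeasible, and we set $\Delta=\infty$ and $1/\Delta=0$.

**Theorem 1.** *Let $K_{\min}=\min_m K_m$. Over every finite field,*

$$
\frac1\Delta\ \le\ C\ \le\ \frac1\Delta+\frac1{K_{\min}}.
$$

*In particular, $C_\infty=1/\Delta$.*

This is the formula of [3, Theorem 1]. Indeed, if some $|R_m|\le X+T$, then $\emptyset\in\mathcal E$ and the value is $0$. Otherwise, every subset of $R_m$ of size $|R_m|-X-T$ belongs to $\mathcal E$, and every member of $\mathcal E$ contains such a subset for some $m$. So (2) has the same feasible region as the program in [3]. The bounds do not depend on $q$, so they also hold when the field may be chosen freely.

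## 3. Proof of the lower bound

We may assume $\Delta<\infty$. Take a rational optimum $x_n=d_n/\ell$ of (2), with integers $d_n\ge0$ and $\ell\ge1$. Then

$$
d:=\sum_n d_n=\ell\Delta,\qquad \sum_{n\in E}d_n\ge\ell\quad\text{for all }E\in\mathcal E. \tag{3}
$$

**The decoder.** Choose an extension field $\mathbb K=\mathbb F_{q^s}$ with at least $d$ elements. Put $L=s\ell$ and identify $\mathbb F_q^L$ with $\mathbb K^\ell$ as vector spaces over $\mathbb F_q$. The product $\odot$ is still taken in $\mathbb F_q^L$.

Let $G$ be an $\ell\times d$ Vandermonde matrix over $\mathbb K$ with distinct nodes, so that any $\ell$ columns span $\mathbb K^\ell$. Divide the $d$ column positions among the servers, giving $d_n$ to server $n$. By (3), each $E\in\mathcal E$ owns at least $\ell$ positions. So for every $y\in\mathbb K^\ell$ we can fix a vector $\phi_E(y)\in\mathbb K^d$ with

$$
G\,\phi_E(y)=y,\qquad \phi_E(y)\text{ zero outside the positions owned by }E. \tag{4}
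$$

**Shares and queries.** Using fresh randomness for each vector, choose pieces in $\mathbb F_q^L$ uniformly subject to

$$
W_i=\sum_{\mathcal X}W_{i,\mathcal X},\qquad \Lambda_i=\sum_{\mathcal T}\Lambda_{i,\mathcal T}.
$$

Store $W_{i,\mathcal X}$ at every server in $R(i)\setminus\mathcal X$, and send $\Lambda_{i,\mathcal T}$ to every server in $R(i)\setminus\mathcal T$.

These sets are nonempty because $\emptyset\notin\mathcal E$, so the shares determine $W_i$ and $\Lambda_i$. The independence conditions hold by construction. A coalition $\mathcal X$ misses the piece $W_{i,\mathcal X}$ of every message, and the remaining pieces are jointly uniform whatever the value of $W$. This proves security. The same argument proves privacy.

**Answers.** Define

$$
a=\sum_{i,\mathcal X,\mathcal T}\phi_{R(i)\setminus(\mathcal X\cup\mathcal T)}\big(\Lambda_{i,\mathcal T}\odot W_{i,\mathcal X}\big)\ \in\ \mathbb K^d .
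$$

Server $n$ returns its own $d_n$ coordinates of $a$. It can compute them term by term. If $n\in R(i)\setminus(\mathcal X\cup\mathcal T)$, it holds both factors. Otherwise its coordinates of that term are zero, by (4).

The user receives all of $a$ and computes

$$
Ga=\sum_{i,\mathcal X,\mathcal T}\Lambda_{i,\mathcal T}\odot W_{i,\mathcal X}=\sum_i\Lambda_i\odot W_i=Y .
$$

The rate is $s\ell/(sd)=1/\Delta$. ∎

## 4. Proof of the upper bound

Fix any scheme and put $h_n=H(A_n\mid Q_n)$. Write $H_\lambda$ for entropy conditioned on the event $\Lambda=\lambda$. Since $S$ is independent of $(\Lambda,Q)$ and $Q_{\mathcal T}$ is independent of $\Lambda$, we have:

> (∗) Given $\Lambda=\lambda$, the storage $S$ is independent of $Q$, and each pair $(S,Q_{\mathcal T})$ has its unconditional distribution.

Every server lies in some $\mathcal T$, so (∗) gives $H_\lambda(A_n\mid Q_n)=h_n$ for all $n$ and $\lambda$.

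Fix $E=R_m\setminus(\mathcal X\cup\mathcal T)$. Let $U$ be the tuple of messages in group $m$. Let $Z$ consist of the group-$m$ shares held by $\mathcal X$, together with all stored shares of the other groups. Put

$$
V=(Z,\,Q_{\mathcal T},\,A_{\mathcal T}).
$$

**Step 1: $V$ reveals at most $D$ symbols about $U$.** By security, $U$ is independent of the group-$m$ shares held by $\mathcal X$. Both are functions of the shares of group $m$, which are independent of the shares of the other groups. So $U$ is independent of $Z$. The queries are independent of $S$, and hence $H(U\mid Z,Q_{\mathcal T})=K_mL$. By the chain rule and (1),

$$
H(U\mid V)\ \ge\ K_mL-H(A_{\mathcal T}\mid Q_{\mathcal T})\ \ge\ K_mL-D. \tag{5}
$$

**Step 2: $V$ leaves at most $h(E)$ symbols of each message in $U$ unknown.** Let $i$ be in group $m$. Take $\lambda_i=(1,\dots,1)$ and $\lambda_j=0$ for $j\ne i$, so that $Y=W_i$ when $\Lambda=\lambda$. Then

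$$
H(W_i\mid V)\overset{\text{(a)}}{=}H_\lambda(W_i\mid V)\overset{\text{(b)}}{=}H_\lambda(W_i\mid V,Q)\overset{\text{(c)}}{\le}H_\lambda(A_E\mid V,Q)\overset{\text{(d)}}{\le}h(E). \tag{6}
$$

The four steps are justified as follows.

- (a) The pair $(W_i,V)$ is a function of $(S,Q_{\mathcal T})$, so (∗) applies.
- (b) Once $Q_{\mathcal T}$ is fixed, $(W_i,V)$ is a function of $S$, and so is independent of $Q$ by (∗). Moreover, $Q_{\mathcal T}$ is part of $V$.
- (c) A server outside $E$ either lies in $\mathcal T$ or has all its storage in $Z$. So $(V,Q)$ determines every answer outside $E$, and together with $A_E$ it determines $Y=W_i$.
- (d) This follows from subadditivity and $H_\lambda(A_n\mid Q_n)=h_n$.

**Conclusion.** By (5), subadditivity and (6),

$$
K_mL-D\ \le\ H(U\mid V)\ \le\ \sum_{i\text{ in group }m}H(W_i\mid V)\ \le\ K_m\,h(E).
$$

Thus $h(E)\ge b:=L-D/K_{\min}$ for every $E\in\mathcal E$.

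If $b\le0$, then $L/D\le1/K_{\min}$. If $b>0$, then $h/b$ is feasible in (2), so $\Delta\le D/b$ by (1). This rearranges to $L/D\le1/\Delta+1/K_{\min}$. ∎

The proof of Theorem 1 is complete.

## 5. Complements

Nothing in this section is needed for Theorem 1.

### 5.1 Arbitrary patterns and retrieval

**Corollary 2.** *Let $\mathcal X$ and $\mathcal T$ range over any two nonempty families of subsets of $[N]$, both in the model and in (2). Assume that every server lies in some $\mathcal T$. Then Theorem 1 still holds. It also holds for private information retrieval, where the user wants one message and the queries may have any form.*

*Proof.* Sections 3 and 4 use no other property of the two families. For retrieval, run the scheme with the demands $\lambda$ of Step 2. It remains private, because $Q_{\mathcal T}$ has the same distribution for every value of $\Lambda$. The converse uses only those demands, and never uses that the queries consist of shares. ∎

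This contains [3, Corollary 1]. For retrieval with unrestricted storage, Yao, Liu and Kang [10] determined the capacity under arbitrary collusion patterns without a security constraint. For arbitrary security patterns, [11, 12] give bounds and exact capacities in special cases. Corollary 2 gives the asymptotic capacity when the storage, security and collusion patterns are all arbitrary.

### 5.2 The share sizes of [3]

In Section 3, a server in $R(i)$ holds $\binom{N-1}{X}$ pieces of $W_i$ and receives $\binom{N-1}{T}$ pieces of $\Lambda_i$. This does not affect capacity, but it can far exceed the sizes used in [3]. Those sizes also have a short derivation. It keeps the truncation $\gamma_m$ of [3], and uses Shamir sharing [13] with a vanishing factor like the null shaper of [14].

Return to thresholds $X$ and $T$. Assume $\Delta<\infty$ and take $d_n,\ell,d$ as in (3). Let $\gamma_m$ be the $(X+T+1)$-th largest of the numbers $d_n$ with $n\in R_m$.

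**Proposition 3** (the parameters of [3]). *If $q\ge d+\ell$, the rate $1/\Delta$ is attained with $L=\ell$ so that, for each message in group $m$, the share and the query at server $n\in R_m$ each have $\ell\min(d_n,\gamma_m)$ symbols.*

*Proof.* Choose a set $P\subseteq\mathbb F_q$ of $d$ points and give $d_n$ of them to server $n$. Choose distinct points $f_1,\dots,f_\ell$ outside $P$. Form $B_m\subseteq P$ by taking $\min(d_n,\gamma_m)$ points from each $n\in R_m$.

The $X+T$ servers of $R_m$ with the largest $d_n$ contribute $\gamma_m$ points each. The others contribute all their points, and these number at least $\ell$ by (3). Hence

$$
|B_m|\ge(X+T)\gamma_m+\ell. \tag{7}
$$

For $i$ in group $m$ and $j\in[\ell]$, choose polynomials $u_{ij}$ and $v_{ij}$ of degrees at most $X\gamma_m$ and $T\gamma_m$ respectively. Choose them independently and uniformly subject to $u_{ij}(f_j)=W_i(j)$ and $v_{ij}(f_j)=\Lambda_i(j)$. Each server stores the values of $u_{ij}$, and receives the values of $v_{ij}$, at its own points of $B_m$.

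Any $X$ servers see at most $X\gamma_m$ values of $u_{ij}$. By interpolation, these values are uniform whatever $W_i(j)$ is. This proves security, and privacy follows in the same way. By (7), all the values together determine both polynomials.

Let $e_{ij}$ be the polynomial of degree $d-|B_m|+\ell-1$ that vanishes on $P\setminus B_m$ and at every $f_{j'}$ with $j'\ne j$, scaled so that $e_{ij}(f_j)=1$. Put

$$
F=\sum_{i,j}e_{ij}\,u_{ij}\,v_{ij}.
$$

Each server returns the values of $F$ at its points. It can do so because $e_{ij}$ vanishes at every one of its points where it lacks $u_{ij}$ and $v_{ij}$. By (7), $\deg F\le d-1$. The user therefore interpolates $F$ from the $d$ answers and reads off $Y(j)=F(f_j)$. The rate is $\ell/d=1/\Delta$. ∎
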